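\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\FL}{\mathcal{F}L}
\newcommand{\ft}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\cj}{\overline}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1 \rangle}

\begin{document}

\title[A short proof for stochastic NLS]
{A short proof of local well-posedness for the stochastic cubic NLS with almost space-time white noise}
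\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Forlano, Oh, and Wang that the Wick ordered cubic nonlinear Schr\"odinger equation on the circle, with an additive noise, is locally well-posed in $\FL^{s,p}(\T)$ for $s>0$ and $1<p<\infty$. The noise and the nonlinearity are both controlled, one Fourier mode at a time, by the same scalar oscillatory integral. The argument also covers the endpoint $s=0$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Stochastic cubic NLS on the circle}

This note concerns the Cauchy problem for the Wick ordered stochastic nonlinear Schr\"odinger equation (SNLS) on $\T=\R/\Z$:
\begin{equation}\label{SNLS}
\begin{cases}
i\partial_t u-\partial_x^2u+\N(u)=\phi\xi\\
u|_{t=0}=u_0,
\end{cases}
\qquad \N(u)=\Big(|u|^2-2\int_\T|u|^2dx\Big)u.
\end{equation}
The space-time white noise $\xi$ is the time derivative of $\sum_{k\in\Z}\beta_k(t)e_k$. Here $e_k(x)=e^{2\pi ikx}$, and the $\beta_k$ are independent complex Brownian motions with $\E|\beta_k(t)|^2=t$. With $S(t)=e^{-it\partial_x^2}$, the equation is understood in the mild form
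\begin{equation}\label{mild}
u(t)=S(t)u_0+i\int_0^tS(t-t')\N(u)(t')dt'-i\Psi(t),
\end{equation}
where $\Psi(t)=\sum_k\int_0^tS(t-t')\phi e_k\,d\beta_k(t')$ is the stochastic convolution. For rough $u$, the integral in \eqref{mild} means the limit of the same expression for the frequency truncations of $u$; see Remark \ref{REM:mean}.

We measure the data in the Fourier-Lebesgue norm $\|f\|_{\FL^{s,p}}=\|\jb{n}^s\ft f(n)\|_{\ell^p_n}$, where $\jb{n}=(1+n^2)^{1/2}$. The operator $\phi$ is measured in the $\gamma$-radonifying norm
\begin{equation}\label{gamma}
\|\phi\|_{\gamma(L^2;\FL^{s,p})}=\|\jb{n}^s\sigma_n\|_{\ell^p_n},
\qquad \sigma_n=\Big(\sum_{k\in\Z}|\ft{\phi e_k}(n)|^2\Big)^{\frac12}.
\end{equation}
For $\phi=\jb{\partial_x}^{-\alpha}$, this norm is finite exactly when $s<\alpha-\frac1p$. Taking $p$ large and $s$ small thus allows any $\alpha>0$, that is, an almost space-time white noise.

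We first recall what is known without noise. Bourgain \cite{Bo} proved well-posedness in $L^2(\T)$. In $\FL^{0,p}(\T)$ with $p<\infty$, Christ \cite{Ch} built solutions as power series, Gr\"unrock and Herr \cite{GH} proved local well-posedness by a contraction in an $X^{s,b}$-type space, and Oh and Wang \cite{OW} gave a normal form approach. With noise, the $L^2$-theory is due to Cheung and Mosincat \cite{CM}. Forlano, Oh, and Wang \cite[Theorem 1.1]{FOW} proved local well-posedness of \eqref{SNLS} in $\FL^{s,p}(\T)$ for all $s>0$ and $1<p<\infty$. Our purpose is to give a simpler proof of their result, in the following slightly more general form. Primes on exponents denote H\"older conjugates, and the spaces $X^{s,b}_{p,q}$ are recalled in Section \ref{SEC:2}.

\begin{theorem}\label{THM}
Let $s\ge0$, $1<p\le q<\infty$, and $b\in\R$ satisfy
\begin{equation}\label{cond}
\max\Big(0,\frac1{p'}-s\Big)<3b-\frac2{q'}<\frac1{q'},
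\end{equation}
and let $\phi\in\gamma(L^2(\T);\FL^{s,p}(\T))$. For every $u_0\in\FL^{s,p}(\T)$, there is a stopping time $T=T(\|u_0\|_{\FL^{s,p}},\Psi)$ such that, almost surely, $T>0$ and \eqref{SNLS} has exactly one solution in
\begin{equation}\label{class}
C([0,T];\FL^{s,p}(\T))\cap X^{s,b}_{p,q}([0,T]).
\end{equation}
The solution is adapted, and it is a locally Lipschitz function of $(u_0,\Psi)$.
\end{theorem}

If $s>0$, take $q=p$. Then \eqref{cond} holds for every $b<\frac1{p'}$ close enough to $\frac1{p'}$. Such a $b$ satisfies $b>0$ and $(b-1)p<-1$, and $X^{s,b}_{p,p}$ is the space $X^{s,b}_p$ of \cite{FOW}. We thus recover \cite[Theorem 1.1]{FOW}, with the same uniqueness class. If $s=0$, a case not treated in \cite{FOW}, we can take any $q>p$ and $b<\frac1{q'}$ close to $\frac1{q'}$.

\subsection{On the proof}

Brownian paths force $b<\frac1{q'}$, so the $X^{s,b}_{p,q}$-norm does not control continuity in time. The proof in \cite{FOW} combines an inhomogeneous linear estimate with two trilinear estimates (non-resonant and resonant) into a space of negative temporal regularity, and with Gaussian moment bounds for $\Psi$. Continuity is recovered afterwards, from Kolmogorov's criterion and a second use of the linear and trilinear estimates.

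We instead use the condition $b<\frac1{q'}$ to our advantage. It allows us to extend functions of time by zero. After one integration by parts, both norms in \eqref{class} are then controlled by the quantity
\[
f^*(\tau)=\sup_t\bigg|\int_0^te^{-i\tau t'}df(t')\bigg|,
\]
where $f$ runs over the Fourier coefficients of $S(-t)u(t)$. Moreover, $f^*(\tau)$ may grow like a small power of $\jb{\tau}$. It remains to make two observations.
\begin{itemize}
\item For the noise, $f$ is a multiple of a Brownian motion, and the law of $f^*(\tau)$ does not depend on $\tau$.
\item For the nonlinearity, $f^*(\tau)\les\jb{\tau}^\delta$ by H\"older's inequality and the divisor bound. The indicator function of the time interval enters as a fourth factor and supplies the small power of $T$.
\end{itemize}
A single contraction then gives the solution together with its continuity. We use no linear Duhamel estimate, no space of negative temporal regularity, no comparison of modulations with the resonance function, and no separate resonant estimate. Apart from textbook analysis and probability, the only result quoted is the divisor bound \cite[Theorem 315]{HW}: for each $\delta>0$, the number of divisors of a positive integer $h$ satisfies
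\begin{equation}\label{div}
d(h)\le C_\delta h^\delta.
\end{equation}

\begin{remark}
Several ingredients come from earlier work. The system for the Fourier coefficients and the use of \eqref{div} appear in \cite{Ch}, and divisor counting in this subject goes back to \cite{Bo}. The combination of H\"older's inequality, convolution of weights, and \eqref{div} is that of \cite[Proposition 1.3]{GH}, and a separate temporal exponent $q$ is also used in \cite{GH}. The way we exploit $s>0$, through the weight $W$ in Section \ref{SEC:4}, is taken from \cite{FOW}. Sharp time cutoffs for the stochastic convolution are used in \cite{FOW}, following \cite{DDT,Oh}. Bravin and Vega \cite{BV} also argue through the time regularity of each coefficient, for a deterministic problem with $b>\frac1{p'}$. Finally, $f^*$ is similar in spirit to the oscillatory integrals over subintervals used in \cite{CaG,ChG}.
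\end{remark}

In Section \ref{SEC:2}, we set up the function spaces and reduce their norms to $f^*$. Sections \ref{SEC:3} and \ref{SEC:4} treat the noise and the nonlinearity, and Section \ref{SEC:5} concludes. Throughout, $s,p,q,b$ are as in Theorem \ref{THM}, and constants depend only on them.

\section{Function spaces and a basic lemma}\label{SEC:2}

We identify $u$ with the sequence $v=(v_n)_{n\in\Z}$ of Fourier coefficients of $S(-t)u(t)$:
\[
v_n(t)=e^{-4\pi^2in^2t}\,\ft u(t,n).
\]
For a function $f$ of time, let $\ft f(\tau)=\int_\R e^{-i\tau t}f(t)dt$ and $\|f\|_{\FL^{b,q}}=\|\jb{\tau}^b\ft f\|_{L^q(\R)}$. The space $X=X^{s,b}_{p,q}$ of \cite{GH,FOW} is defined by the norm
\[
\|v\|_X=\big\|\jb{n}^s\|v_n\|_{\FL^{b,q}}\big\|_{\ell^p_n}.
\]
From \eqref{cond}, we have $\frac2{3q'}<b<\frac1{q'}$. The upper bound says that
\begin{equation}\label{int}
\jb{\tau}^{b-1}\in L^q(\R).
\end{equation}
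The lower bound gives $b>\frac23-\frac1q$, so that $\ft f\in L^{\min(q,3/2)}$ for $f\in\FL^{b,q}$ by H\"older's inequality. By the Hausdorff-Young inequality,
\begin{equation}\label{L3}
\FL^{b,q}(\R)\hookrightarrow L^3_{\rm loc}(\R).
\end{equation}

Let $J=[t_0,t_1]\subset[0,1]$. The space $X(J)$ consists of the restrictions to $J$ of elements of $X$, normed by the infimum over all extensions. Let $\ell^{s,p}$ be the sequence space with norm $\|\jb{n}^sa_n\|_{\ell^p_n}$, and set
\[
Z(J)=C(J;\ell^{s,p})\cap X(J).
\]
This is a Banach space under the sum of the two norms. Since $S(t)$ is a strongly continuous group of isometries of $\FL^{s,p}(\T)$, the function $u$ lies in \eqref{class} if and only if $v\in Z([0,T])$.

Let $f$ be a continuous scalar function on $J$ with $f(t_0)=0$. Integration by parts gives the Riemann-Stieltjes integral
\begin{equation}\label{ibp}
\int_{t_0}^te^{-i\tau t'}df(t')=e^{-i\tau t}f(t)+i\tau\int_{t_0}^te^{-i\tau t'}f(t')dt',
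\end{equation}
which is continuous in $(t,\tau)$. When $f$ is a Brownian motion, it agrees with the Wiener integral. Define
\[
f_J^*(\tau)=\sup_{t\in J}\bigg|\int_{t_0}^te^{-i\tau t'}df(t')\bigg|,
\qquad
[f]_J=f^*_J(0)+\big\|\jb{\tau}^{b-1}f_J^*(\tau)\big\|_{L^q_\tau}.
\]

\begin{lemma}\label{LEM:basic}
Let $v_n\in C(J)$ and $v_n(t_0)=0$ for all $n$. Then
\[
\|v\|_{Z(J)}\le C_0\big\|\jb{n}^s[v_n]_J\big\|_{\ell^p_n},
\]
with $C_0$ independent of $J$. In particular, $v\in Z(J)$ if the right-hand side is finite.
\end{lemma}

\begin{proof}
Let $f=v_n$. Since $\sup_J|f|=f_J^*(0)\le[f]_J$, we get the bound in $C(J;\ell^{s,p})$, with continuity following from dominated convergence in $n$. Next, $|\ft{\ind_Jf}(\tau)|\le f_J^*(0)$, while \eqref{ibp} at $t=t_1$ gives $|\tau||\ft{\ind_Jf}(\tau)|\le f^*_J(0)+f^*_J(\tau)$. Hence $\|\ind_Jf\|_{\FL^{b,q}}\les[f]_J$ by \eqref{int}. The bound in $X(J)$ follows on extending $v$ by zero.
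\end{proof}

By \eqref{int}, we also have $\ind_{[0,1]}\in\FL^{b,q}$. After enlarging $C_0$, the constant path $\ft u_0$ therefore satisfies
\begin{equation}\label{data}
\|\ft u_0\|_{Z(J)}\le C_0\|u_0\|_{\FL^{s,p}}.
\end{equation}

\section{On the stochastic convolution}\label{SEC:3}

The sequence $B=(B_n)_{n\in\Z}$ corresponding to $\Psi$ is
\[
B_n(t)=\sum_{k\in\Z}\ft{\phi e_k}(n)\int_0^te^{-4\pi^2in^2t'}d\beta_k(t').
\]
We take a continuous version of each $B_n$. For $0\le t\le1$, set
\[
R(t)=\big\|\jb{n}^s[B_n]_{[0,t]}\big\|_{\ell^p_n}.
\]

\begin{lemma}\label{LEM:noise}
We have $\E R(1)^p\les\|\phi\|^p_{\gamma(L^2;\FL^{s,p})}$. The process $R$ is adapted and almost surely continuous, with $R(0)=0$.
\end{lemma}

\begin{proof}
Let $\beta=\beta_0$. The process $B_n$ is centered and Gaussian, with
\[
\E\big[B_n(t)\cj{B_n(t')}\big]=\sigma_n^2\min(t,t'),\qquad \E\big[B_n(t)B_n(t')\big]=0.
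\]
So it has the law of $\sigma_n\beta$. For the same reason, the process $\int_0^te^{-i\tau t'}d\beta(t')$ has the law of $\beta$ for each fixed $\tau$. Thus
\[
\E\,\beta^*_{[0,1]}(\tau)^q=\E\sup_{0\le t\le1}|\beta(t)|^q<\infty
\]
for every $\tau$, and Fubini's theorem and \eqref{int} give $\E[\beta]_{[0,1]}^q<\infty$. As $p\le q$, we conclude that
\[
\E R(1)^p=\E[\beta]^p_{[0,1]}\sum_{n\in\Z}\jb{n}^{sp}\sigma_n^p\les\|\phi\|^p_{\gamma(L^2;\FL^{s,p})}.
\]
For each $n$ and $\tau$, the process $t\mapsto(B_n)^*_{[0,t]}(\tau)$ is adapted, continuous, nondecreasing, and zero at $t=0$. On the event $R(1)<\infty$, dominated convergence in $\tau$ and then in $n$ passes these properties to $R$.
\end{proof}

\section{Nonlinear estimates}\label{SEC:4}

Write the three input frequencies of the cubic term as
\[
n_1=n+k,\qquad n_2=n+k+l,\qquad n_3=n+l,
\]
so that $n_1-n_2+n_3=n$ and $n_1^2-n_2^2+n_3^2-n^2=-2kl$. In the $n$th Fourier coefficient of $\N(u)$, the pair $(k,l)$ appears with the factor $c_{kl}=1-\ind_{k=0}-\ind_{l=0}$. This factor equals $\pm1$ on
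\[
\Lambda=\{(k,l)\in\Z^2:kl\ne0\}\cup\{(0,0)\}
\]
and vanishes elsewhere. For $J=[t_0,t_1]\subset[0,1]$ and $t\in J$, define $\D^J(v^1,v^2,v^3)$ by its components
\begin{equation}\label{D}
\D^J_n(t)=\sum_{(k,l)\in\Lambda}c_{kl}\int_{t_0}^te^{-i\kappa klt'}\,v^1_{n_1}\cj{v^2_{n_2}}v^3_{n_3}(t')\,dt',
\qquad\kappa=8\pi^2.
\end{equation}
Then \eqref{mild} on $[0,T]$ reads
\begin{equation}\label{fix}
v=\ft u_0-iB+i\D^{[0,T]}(v,v,v).
\end{equation}

\begin{proposition}\label{PROP}
Let $v^1,v^2,v^3\in X(J)$. For each $n$, the series \eqref{D} converges absolutely and uniformly on $J$. Moreover, with $C_1$ independent of $J$,
\[
\|\D^J(v^1,v^2,v^3)\|_{Z(J)}\le C_1|J|^{\frac1q}\prod_{j=1}^3\|v^j\|_{X(J)}.
\]
\end{proposition}

We first bound a single term of \eqref{D}. Using \eqref{cond}, fix $\theta$ with
\begin{equation}\label{theta}
\max\Big(0,\frac1{p'}-s\Big)<\theta<3b-\frac2{q'}.
\end{equation}

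\begin{lemma}\label{LEM:time}
For every interval $I\subset[0,1]$ and every $\tau\in\R$,
\[
\bigg|\int_Ie^{-i\tau t}f_1f_2f_3\,dt\bigg|\les|I|^{\frac1q}\jb{\tau}^{-\theta}\prod_{j=1}^3\|f_j\|_{\FL^{b,q}}.
\]
\end{lemma}

\begin{proof}
Let $w_\alpha(\tau)=\jb{\tau}^{\alpha-1}$. If $\alpha_1,\alpha_2>0$ and $\alpha_1+\alpha_2<1$, then
\begin{equation}\label{conv}
w_{\alpha_1}*w_{\alpha_2}\les w_{\alpha_1+\alpha_2}.
\end{equation}
Indeed, the left-hand side is bounded for $|\tau|\le1$. For $|\tau|>1$, it is at most $\int|\tau-y|^{\alpha_1-1}|y|^{\alpha_2-1}dy=C|\tau|^{\alpha_1+\alpha_2-1}$ by scaling.

Set $\eps=1-bq'$ and $\eps_0=3bq'-2-\theta q'$. Both are positive, and $\eps_0+3\eps=1-\theta q'<1$. Since $|\ft{\ind_I}(\tau)|\les\min(|I|,\jb{\tau}^{-1})$, we have $|\ft{\ind_I}|^{q'}\les|I|^{q'-1}w_{\eps_0}$. By \eqref{L3} and density, we may assume that the $f_j$ are Schwartz functions. The integral is then a constant multiple of $\ft{\ind_I}*\ft f_1*\ft f_2*\ft f_3(\tau)$. By H\"older's inequality in the three variables of integration, it is bounded by $\prod_j\|f_j\|_{\FL^{b,q}}$ times
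\[
\big(|\ft{\ind_I}|^{q'}*w_\eps*w_\eps*w_\eps\big)(\tau)^{\frac1{q'}}
\les|I|^{\frac1q}w_{\eps_0+3\eps}(\tau)^{\frac1{q'}}=|I|^{\frac1q}\jb{\tau}^{-\theta},
\]
where we used \eqref{conv} three times.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PROP}]
Fix extensions of the $v^j$ to $\R$, and let $a_j(n)=\jb{n}^s\|v^j_n\|_{\FL^{b,q}}$. Define
\[
G_n(\tau)=\sum_{(k,l)\in\Lambda}\sup_{t\in J}\bigg|\int_{t_0}^te^{-i(\tau+\kappa kl)t'}v^1_{n_1}\cj{v^2_{n_2}}v^3_{n_3}(t')\,dt'\bigg|.
\]
Complex conjugation preserves the $\FL^{b,q}$-norm, so Lemma \ref{LEM:time} gives
\begin{equation}\label{G1}
\jb{n}^sG_n(\tau)\les|J|^{\frac1q}\sum_{(k,l)\in\Lambda}\jb{\tau+\kappa kl}^{-\theta}\cdot W\cdot a_1(n_1)a_2(n_2)a_3(n_3),
\end{equation}
where $W=\jb{n}^s(\jb{n_1}\jb{n_2}\jb{n_3})^{-s}$. We apply H\"older's inequality in $(k,l)$ to these three factors, with exponents $r,m,p$ satisfying $\frac1r+\frac1m=\frac1{p'}$. By \eqref{theta}, we can choose $r<\infty$ and $m$ so that $\theta r>1$ and
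\[
sm>1\quad\text{if }s>0,\qquad m=\infty\quad\text{if }s=0.
\]
Fix $0<\delta<\min(\theta r-1,\frac1{q'}-b)$.

For the first factor, \eqref{div} shows that each $h\in\Z$ equals $kl$ for $O(\jb{h}^\delta)$ pairs $(k,l)\in\Lambda$. Since $\jb{h}\les\jb{\tau}\jb{\tau+\kappa h}$, we obtain
\[
\sum_{(k,l)\in\Lambda}\jb{\tau+\kappa kl}^{-\theta r}\les\jb{\tau}^\delta\sum_{h\in\Z}\jb{\tau+\kappa h}^{\delta-\theta r}\les\jb{\tau}^\delta.
\]
For the second factor, $\jb{n}\les\max_j\jb{n_j}$ gives $W\les\sum_{i<j}\jb{n_i}^{-s}\jb{n_j}^{-s}$. With $n$ fixed, any two of $n_1,n_2,n_3$ determine $(k,l)$. Hence $\|W\|_{\ell^m_{k,l}}\les1$, uniformly in $n$. For the third factor, set
\[
A_n=\|a_1(n_1)a_2(n_2)a_3(n_3)\|_{\ell^p_{k,l}(\Z^2)}.
\]
The map $(n,k,l)\mapsto(n_1,n_2,n_3)$ is a bijection of $\Z^3$, so $\|A_n\|_{\ell^p_n}=\prod_j\|v^j\|_X$. Altogether, \eqref{G1} yields
\begin{equation}\label{G2}
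\jb{n}^sG_n(\tau)\les|J|^{\frac1q}\jb{\tau}^\delta A_n.
\end{equation}

At $\tau=0$, this proves the absolute and uniform convergence of \eqref{D}. Thus $\D_n^J$ is continuous, and \eqref{ibp} can be applied term by term to give $(\D^J_n)^*_J(\tau)\le G_n(\tau)$. Since $\jb{\tau}^{b-1+\delta}\in L^q$, it follows from \eqref{G2} that $\jb{n}^s[\D^J_n]_J\les|J|^{1/q}A_n$. Now apply Lemma \ref{LEM:basic} and take the infimum over the extensions.
\end{proof}

\begin{remark}\label{REM:mean}
Let $\mathbf P_N$ be the projection onto the frequencies $|n|\le N$. If $v\in X([0,T])$, then $\mathbf P_Nv\to v$ in $X([0,T])$, because $p<\infty$. By Proposition \ref{PROP}, the integrals $\int_0^tS(t-t')\N(\mathbf P_Nu)(t')dt'$ converge in \eqref{class} to the function corresponding to $\D^{[0,T]}(v,v,v)$. So \eqref{fix} is precisely \eqref{mild}, with the Duhamel term extended by continuity as in \cite{FOW}.
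\end{remark}

\section{Proof of Theorem \ref{THM}}\label{SEC:5}

Let $M=C_0(\|u_0\|_{\FL^{s,p}}+1)$ and
\[
T=\min\Big(1,\ (24C_1M^2)^{-q},\ \inf\{t\in[0,1]:R(t)\ge1\}\Big),
\]
where $\inf\emptyset=\infty$. By Lemma \ref{LEM:noise}, $T$ is a stopping time, and almost surely $T>0$ and $R(T)\le1$. Fix such a sample, and write $Z=Z([0,T])$ and $z=\ft u_0-iB$. Lemma \ref{LEM:basic} and \eqref{data} give $\|z\|_Z\le M$.

Let $\Gamma v=z+i\D^{[0,T]}(v,v,v)$. If $\|v\|_Z,\|\wt v\|_Z\le2M$, then Proposition \ref{PROP} gives
\begin{align*}
\|\Gamma v\|_Z&\le M+8C_1T^{\frac1q}M^3\le2M,\\
\|\Gamma v-\Gamma\wt v\|_Z&\le12C_1T^{\frac1q}M^2\|v-\wt v\|_Z\le\tfrac12\|v-\wt v\|_Z.
\end{align*}
Hence $\Gamma$ has a fixed point $v$ in this ball, which is a solution of \eqref{fix} in the class \eqref{class}. The Picard iterates starting from $z$ are defined on all of $[0,1]$ and are adapted, so $\ind_{t\le T}v(t)$ is adapted. If $z$ is replaced by another $\wt z$ with $\|\wt z\|_Z\le M$, the second inequality shows that the two fixed points satisfy $\|v-\wt v\|_Z\le2\|z-\wt z\|_Z$. This is the Lipschitz dependence on $(u_0,\Psi)$.

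It remains to prove uniqueness in the whole of $Z$. Let $v,\wt v\in Z$ solve \eqref{fix}, with norms at most $L$, and suppose that $v(t_0)=\wt v(t_0)$. On $J=[t_0,t_1]\subset[0,T]$, we have $v-\wt v=i\D^J(v,v,v)-i\D^J(\wt v,\wt v,\wt v)$. Restriction to $J$ does not increase norms, so
\[
\|v-\wt v\|_{Z(J)}\le3C_1|J|^{\frac1q}L^2\|v-\wt v\|_{Z(J)}.
\]
Thus $v=\wt v$ on $J$ whenever $3C_1|J|^{1/q}L^2<1$. Starting from $t_0=0$, finitely many such steps cover $[0,T]$. \qed

\end{document}
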